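# Chaos and order in the spring–block model with rate-and-state friction

Claude

*Autonomous unpublished manuscript*

**Abstract.** A single block with inertia, pulled by a spring over a surface with rate-and-state friction, is the basic model of the earthquake cycle. We prove that it can be chaotic, and that this depends on the state evolution law. With Ruina's slip law it has horseshoes, strange attractors and infinitely many coexisting stable cycles, for suitable parameters at arbitrarily small mass. The same holds for every law with nonzero curvature at steady sliding. With Dieterich's aging law there is no chaos, and there is a stable cycle, at every mass and throughout the quasi-statically unstable regime. Finally, for the slip law with fixed friction parameters and small mass, Kristiansen's relaxation cycle attracts everything outside one curve.

## 1. The model and the results

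In dimensionless form the model is

$$\dot y=v-1,\qquad \epsilon\dot v=-y-a\log v+bq,\qquad \dot q=\Gamma(v,q):=e^{q}\,\Psi(ve^{-q}).\tag{1}$$

Here $v>0$ is the velocity, $y$ is the displacement relative to the load point, and $a,b,\epsilon>0$. The state variable $\theta=e^{-q}$ obeys $\dot\theta=-\Psi(v\theta)$, where $\Psi$ is smooth, $\Psi(1)=0$ and $\Psi'(1)=1$. The two standard laws are:

- the **slip law** (Ruina): $\Psi(\Omega)=\Omega\log\Omega$, so $\Gamma=v(\log v-q)$;
- the **aging law** (Dieterich): $\Psi(\Omega)=\Omega-1$, so $\Gamma=v-e^q$.

The notation of Kristiansen [K] is recovered by $\xi=1/a$, $\alpha=(b-a)/a$, $x=-(1+\alpha)q$ and $z=\log v$. His hypothesis $\alpha>\xi$, which is instability of the massless model, reads $b-a>1$.

All these laws have the same linearization at steady sliding, $O=(y,v,q)=(0,1,0)$. Its characteristic polynomial is

$$\epsilon\lambda^3+(\epsilon+a)\lambda^2+(1+a-b)\lambda+1 .$$

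Put $\mathcal R=(b-a)(1+\epsilon/a)$. By the Routh–Hurwitz criterion, $O$ is a sink if $\mathcal R<1$. If $\mathcal R>1$, it is hyperbolic with a one-dimensional stable manifold.

### Previous results

For $\epsilon=0$ the system is planar. It was analysed by Gu, Rice, Ruina and Tse [GRRT] and by Ranjith and Rice [RR]. With inertia, Putelat, Dawes and Willis [PDW] studied the Hopf bifurcation by weakly nonlinear analysis and numerical continuation.

Erickson, Birnir and Lavallée [EBL] reported chaos in simulations with the slip law. These simulations are still the evidence cited for chaos in a single block with one state variable [YKBL]. We know of no proof of chaos in (1) for any law.

The strongest rigorous result we know is that of [K], which proves a conjecture of Bossolini, Brøns and Kristiansen [BBK]. For the slip law, fixed $a,b$ with $b-a>1$, and small $\epsilon$, there is an attracting relaxation cycle $\mathcal C_\epsilon$. The final section of [K] argues that the observed chaos is an $\epsilon=O(1)$ phenomenon, leaves the aging law to future work, and asks how large the basin of $\mathcal C_\epsilon$ is.

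### New results

**Theorem A (chaos).** *Take the slip law and fix $b\in(1,2)$. There is $\nu_*>0$ such that (i) and (ii) hold at values $a=(\nu_*+o(1))\epsilon$.*

*(i) Let $n\ge2$. For every sufficiently small $\epsilon$ there is an open interval of $a$ for which (1) has a hyperbolic set that is a suspension of the full shift on $n$ symbols. Its orbits consist of nearly steady sliding interrupted by brief slowdowns. The slowdowns form clusters, every pause between clusters being longer than every pause within one. Every bi-infinite sequence of cluster sizes in $\{2,\dots,n+1\}$ occurs.*

*(ii) For every sufficiently small $\epsilon$, the parameter $a$ generically unfolds a quadratic homoclinic tangency of a dissipative periodic orbit. Consequently (1) has:*

- *a strange attractor for a set of $a$ of positive Lebesgue measure;*
- *an ergodic SRB measure for a set of $a$ of positive Lebesgue measure;*
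- *infinitely many attracting cycles for a residual set of $a$ in an interval.*

*(iii) For any law with $\Psi''(1)\ne0$ and every sufficiently small $\epsilon$, the conclusions of (ii) hold for some $b$ with $b-1\asymp\epsilon^{1/3}$, at values $a\asymp\epsilon^{2/3}$.*

All these parameters satisfy $b-a>1$. The aging law has $\Psi''\equiv0$, and at the same parameters it is never chaotic.

**Theorem B (the aging law, at every mass).** *Take the aging law, $b\ge1$, and any $a,\epsilon>0$. All solutions eventually stay in one compact set. Every recurrent orbit is $O$ or periodic, so every compact invariant set has zero topological entropy.*

*If $\mathcal R\ne1$, every solution converges to $O$ or to a periodic orbit. If $\mathcal R>1$, in particular if $b-a>1$, there are finitely many periodic orbits and at least one is asymptotically stable.*

**Theorem C (the slip law with fixed friction parameters).** *Take the slip law and fix $b>a>0$ with $b-a\neq1$. For all sufficiently small $\epsilon$ the following holds. If $b-a<1$, every solution converges to $O$. If $b-a>1$, every solution outside the stable curve of $O$ converges to $\mathcal C_\epsilon$.*

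Thus small mass excludes chaos in the whole phase space when $a$ and $b$ are fixed as in Theorem C, but it does not do so uniformly in $a$ and $b$.

**Scope.** The chaos in Theorem A occurs at large $b/a$, well above laboratory values for rock. Its slowdowns come arbitrarily close to a full stop as $b\to2$, but it does not involve the large slip events of [K]. We make no claim about the particular parameters simulated in [EBL]. Theorem C uses the main result of [K]; Theorems A and B do not.

**Method.** For Theorem A we show that a rescaled return map converges to the recurrence

$$X_{j+1}-2X_j+X_{j-1}=-\log X_j-g,\tag{2}$$

whose horseshoes and tangencies can be found by hand. We draw on separatrix maps [ZF], Melnikov's method for slowly varying oscillators [WH], and the anti-integrable limit [AA]. Theorem B rests on a change of variables that makes (1) competitive. Auxiliary symbols are local to each proof.

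## 2. A limiting return map

Consider a smooth system

$$v'=w,\qquad w'=f(v,q)-\delta\nu D(v)w,\qquad q'=\delta\,\Gamma(v,q),\qquad {}'=d/d\tau,\tag{3}$$

with $D>0$ and $\Gamma_q\le0$. Suppose that $v''=f(v,0)$ has a hyperbolic saddle $v_*$ with a homoclinic loop in $v<v_*$. For small $q$, the conservative equation $v''=f(v,q)$ then has a saddle $v_s(q)$ with a nearby loop. Define

$$E=\int_{v_s(q)}^v f(u,q)\,du-\frac{w^2}2,\qquad N(q)=-\frac{\int\Gamma E_q\,d\tau}{\int Dw^2\,d\tau},$$

where the $\tau$-integrals run over that loop. Assume:

- **(H1)** $\Gamma(v_s(q),q)$ vanishes at $q=0$, with positive derivative.
- **(H2)** $\int\Gamma\,d\tau<0$ on the loop at $q=0$.
- **(H3)** $\nu_*:=N(0)>0$ and $N'(0)<0$.

**Proposition 1.** *Let $J$ be a compact interval and let $K\subset\{(X,P):X>0\}$ be compact. For small $\delta>0$ there is a reparametrization $\nu=\nu_\delta(g)$, $g\in J$, with nonzero derivative and $\nu_\delta\to\nu_*$. There are also coordinates $(X,P)$ on a section transverse to the loop in which the return map converges, in $C^3(K\times J)$ as $\delta\to0$, to*

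$$F_g:\qquad \bar P=P-\log X-g,\qquad \bar X=X+\bar P .$$

*The return time is $T_\delta(g)-c\log X+O(1)$, where $c=f_v(v_*,0)^{-1/2}$. The bound $O(1)$ is independent of $K$ and $J$ once $\delta$ is small.*

**Proof.** Write the vector field as $\mathcal V_0+\delta\mathcal V_1$ and put $L=\log(1/\delta)$. The coordinates of Steps 1 and 2 are $C^r$ jointly in the phase variables and $(\nu,\delta)$, where $r$ is fixed and as large as we wish.

*Step 1: coordinates near the saddles.* Write $\int_{v_s}^vf=\chi^2/2$, with $\chi$ smooth and $\chi_v<0$. The functions $x^0_\pm=(\chi\mp w)/\sqrt2$ satisfy

$$x^0_+x^0_-=E,\qquad \mathcal V_0x^0_\pm=\pm|\chi_v|x^0_\pm .$$

The loop leaves along the positive $x_+^0$-axis and returns along the positive $x_-^0$-axis.

Adjoin $\delta'=\nu'=0$. The local centre-stable and centre-unstable manifolds are $C^r$ graphs, which reduce at $\delta=0$ to $x^0_+=0$ and $x^0_-=0$. Straightening them gives coordinates $x_\pm=x_\pm^0+O(\delta)$ with

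$$x_\pm'=\pm\lambda_\pm x_\pm,\qquad \lambda_\pm=|\chi_v|+O(\delta).$$

Divide the vector field by the function $\lambda_+$ and call the new time $\vartheta$. Then $dq/d\vartheta=\delta G+O(\delta^2)$, where $G$ is $\Gamma/|\chi_v|$ expressed in the coordinates at $\delta=0$. Decompose

$$G=\gamma(q)+x_+G_+(x_+,q)+x_-G_-(x_-,q)+x_+x_-G_0 .$$

By (H1), $\gamma(0)=0$ and $\gamma'(0)>0$. Set

$$h=x_+x_-,\qquad s=q-\delta\int_0^{x_+}G_+(x,q)\,dx+\delta\int_0^{x_-}G_-(x,q)\,dx .$$

Then

$$\frac{dx_+}{d\vartheta}=x_+,\qquad \frac{dh}{d\vartheta}=\delta hR_0,\qquad \frac{ds}{d\vartheta}=\delta\gamma(s)+\delta hR_1+\delta^2R_2,\tag{4}$$

where the functions $R_i(x_+,x_-,s,\nu,\delta)$ are bounded together with their derivatives.

*Step 2: the passage around the loop.* Fix a small $d>0$ and use $(h,s)$ as coordinates on $\Sigma^{\rm out}=\{x_+=d\}$ and $\Sigma^{\rm in}=\{x_-=d\}$. At $\delta=0$ these coordinates are the first integrals $(E,q)$. So the map $\Sigma^{\rm out}\to\Sigma^{\rm in}$ has the form

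$$(h,s)\mapsto\big(h+\delta M(h,s,\nu,\delta),\ s+\delta\Lambda(h,s,\nu,\delta)\big).\tag{5}$$

We claim that

$$M(0,q,\nu,0)=\int\mathcal V_1E\,d\tau=(\nu-N(q))\int Dw^2\,d\tau,\qquad \Lambda(0,0,\nu,0)=\int\Gamma\,d\tau .\tag{6}$$

Near the saddles expand $h=E+\delta h^{(1)}+O(\delta^2)$ and $s=q+\delta s^{(1)}+O(\delta^2)$. Both $h^{(1)}$ and $s^{(1)}$ vanish at the saddles. The terms of order $\delta$ in (4) give

$$\mathcal V_0h^{(1)}=-\mathcal V_1E\ \text{ on }\{E=0\},\qquad \mathcal V_0s^{(1)}=-\Gamma\ \text{ on }\{E=q=0\}.$$

Hence the values of $h^{(1)}$ and $s^{(1)}$ on the two sections supply the two tails of the integrals in (6). The changes of $E$ and $q$ between the sections supply the middle parts. This proves (6).

*Step 3: the passage near the saddles.* Start on $\Sigma^{\rm in}$ with $\delta^3\le h\le\delta$. By (4), the passage to $\Sigma^{\rm out}$ takes $\vartheta$-time exactly $\log(d^2/h)=O(L)$.

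Use $\log x_+$, $\log h$ and $s$ as variables. Since $x_\pm$ are bounded, the $R_i$ have bounded derivatives in these variables too. Apply Gronwall's inequality to (4) and its variational equations. The increments of $\log h$ and $s$ are $O(\delta L)$, together with their derivatives of order at most three in $\vartheta$, in $\nu$, and in the initial values $(\log h,s)$. Substituting this into the equation for $s$ gives the exit point

$$h_1=h\,(1+O(\delta L)),\qquad s_1=s+\delta\gamma(s)\log(d^2/h)+O(\delta^2L^2).\tag{7}$$

The error bounds hold in $C^3$ with respect to $(\log h,s,\nu)$.

*Step 4: rescaling.* By (6) and (H3), the equation $M(0,\sigma,\nu,\delta)=0$ defines $\nu$ as a function of $(\sigma,\delta)$ near $(0,0)$, with $\partial_\sigma\nu\neq0$. Let $k_\sigma$ and $\Lambda_\sigma$ be the values of $\partial_sM$ and $\Lambda$ at $(0,\sigma,\nu,\delta)$. Then $k_\sigma>0$ by (H3), and $\Lambda_\sigma<0$ by (H2). For small $\sigma>0$ define

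$$g=-\frac{\Lambda_\sigma}{\gamma(\sigma)}+\log\frac{\delta^2\gamma(\sigma)k_\sigma}{d^2}
=\frac{c_1(\delta)}{\sigma}+\log\sigma-2L+c_2(\sigma,\delta).$$

Here $c_1(0)>0$ and $c_2$ is bounded in $C^3$. For large $1/\sigma$, the first derivative of $g$ with respect to $1/\sigma$ is close to $c_1(0)$, and the next two are bounded. So each $g\in J$ determines a value $\sigma\asymp1/L$. This function of $g$ is bounded in $C^3$ and has nonzero derivative. It defines $\nu_\delta(g)$.

On $\Sigma^{\rm in}$ put

$$h=\delta^2\gamma(\sigma)k_\sigma X,\qquad s=\sigma+\delta\Lambda_\sigma+\delta\gamma(\sigma)P .$$

Write $\tilde O(\delta^j)$ for a function whose $C^3(K\times J)$ norm is at most $\delta^j$ times a fixed power of $L$. By (7) and the definition of $g$,

$$h_1=\delta^2\gamma(\sigma)k_\sigma X+\tilde O(\delta^3),\qquad s_1=\sigma+\delta\gamma(\sigma)(P-\log X-g)+\tilde O(\delta^2).$$

Taylor expansion of (5) at $(0,\sigma)$ gives

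$$\bar h=h_1+\delta k_\sigma(s_1-\sigma)+\tilde O(\delta^3),\qquad \bar s=s_1+\delta\Lambda_\sigma+\tilde O(\delta^2).$$

Since $\gamma(\sigma)\asymp1/L$, the return map is $F_g+\tilde O(\delta)$.

Finally, the passage in Step 2 takes bounded time, and the passage in Step 3 takes $\tau$-time $\int d\vartheta/\lambda_+$. The integrand differs from its value at $(x_\pm,s)=(0,\sigma)$ by $O(x_++x_-+|s-\sigma|)$, and this error has bounded integral. That value tends to $c$, so the formula for the return time follows. ∎

## 3. Horseshoes and tangencies

With $P_j=X_j-X_{j-1}$, the area-preserving map $F_g$ is the recurrence (2).

**Proposition 2.**

*(i) Let $n\ge2$ and let $g$ be large. For each sequence $(\ell_i)\in\{2,\dots,n+1\}^{\mathbb Z}$, (2) has a positive solution with $X_j\le e^{2-g}$ on a set of indices with successive gaps $\ell_i$, and $X_j\ge1$ elsewhere. These solutions form a compact hyperbolic set, whose first return map to the small values is conjugate to the full shift.*

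*(ii) At some $g\in(1,2)$, a saddle periodic point of $F_g$ has a quadratic homoclinic tangency, which unfolds with nonzero speed in $g$.*

**Proof.** We build solutions from arches of large values, joined at single small values.

*Arches.* Let $g\ge1$, $\ell\ge2$ and $m:=g+\log(\ell-1)>2$. We solve (2) for $0<j<\ell$, with $X_0=p$ and $X_\ell=p'$ given in $[0,1]$.

The Green function of the negative second difference is $G_{jk}=\min(j,k)(\ell-\max(j,k))/\ell$. It is positive, with row sums $B_j=j(\ell-j)/2\ge(\ell-1)/2$. In terms of $Z_j=g+\log X_j$, the problem is

$$Z_j=g+\log\Big((1-\tfrac j\ell)p+\tfrac j\ell p'+\sum_kG_{jk}Z_k\Big).$$

On $\{Z_k\ge2\text{ for all }k\}$, the argument of the logarithm is at least $2B_j$. So the right side is at least $m$, and it is a contraction with constant $1/2$ in the maximum norm. Its derivatives of each positive order in $(Z,p,p',g)$ are bounded independently of $\ell$ and $g$. The same is therefore true of the derivatives of the fixed point. Moreover $X_j\ge mB_j\ge m/2$.

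Write $X_1=A_\ell(p,p')$, suppressing $g$. By symmetry, $X_{\ell-1}=A_\ell(p',p)$. The derivatives of $A_\ell=e^{Z_1-g}$ are $O(A_\ell)$, and $A_\ell\ge m/2$. Hence

$$e^{-A_\ell}\to0\ \text{ with all derivatives in }(p,p',g),\quad\text{as } m\to\infty.\tag{8}$$

Also $\partial A_\ell/\partial p'\ne0$. Otherwise the solution $\partial X_j/\partial p'$ of the linearized recurrence would vanish at $j=0,1$, and hence at $j=\ell$.

*Joining arches.* Arches of lengths $\ell_i$ with end values $p_i,p_{i+1}$ form a solution of (2) exactly when

$$p_i=\exp\big(2p_i-g-A_{\ell_{i-1}}(p_i,p_{i-1})-A_{\ell_i}(p_i,p_{i+1})\big).\tag{9}$$

If $m$ is large for all the arches, then (8) makes the right side a contraction of $[0,1]^{\mathbb Z}$. So (9) has a unique solution, and $0<p_i\le e^{2-g}$.

The pairs $(p_i,p_{i+1})$ are local coordinates in the phase plane, because $\partial A_\ell/\partial p'\ne0$. Linearizing (9) gives

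$$\pi_i=c_i^-\pi_{i-1}+c_i^+\pi_{i+1},\qquad 0<|c_i^\pm|\le\tfrac14 .$$

Thus $|\pi_i|\ge|\pi_{i-1}|$ implies $|\pi_{i+1}|\ge3|\pi_i|$, and likewise in reverse time. This is the cone criterion for hyperbolicity.

*Proof of (i).* For large $g$ the construction applies to all $\ell_i\ge2$. With finitely many lengths, the solutions are uniformly bounded and bounded away from zero. By uniqueness and compactness, they depend continuously on $(\ell_i)$ in the product topology. They also determine $(\ell_i)$. This proves (i).

*Proof of (ii).* Let $g\in[1,2]$ and let $\ell$ be large. The choice $\ell_i\equiv\ell$ gives $p_i\equiv p_*(g)$, and so a saddle periodic orbit. Let $X^*$ be its sequence, with the small values placed at $j\equiv1\pmod\ell$. It is invariant under $j\mapsto2-j$.

Prescribe $X_1=x\in[\frac14,1]$. For $j\le0$, use one arch of length $\ell-1$ ending at $j=0$, preceded by infinitely many arches of length $\ell$. The joining equations are (9) for $i\le0$, with $x$ in place of $A_{\ell_0}(p_0,p_1)$. They again define a contraction. By (8), the solution has $X_0=U(x,g)$ with $\|U\|_{C^3}\to0$ as $\ell\to\infty$.

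For $i\le-2$ the equations are those of the periodic orbit. Therefore

$$\sup_{k\le i}|p_k-p_*|\le\tfrac12\sup_{k\le i+1}|p_k-p_*| ,$$

and the solution approaches $X^*$ as $j\to-\infty$, uniformly in $x$. In the $(X_1,X_2)$-plane, the graph

$$X_2=2x-\log x-g-U(x,g)$$

is thus an arc of the unstable manifold of $(X_1^*,X_2^*)$. Reflecting by $j\mapsto2-j$ shows that $X_2=U(x,g)$ is an arc of the stable manifold of the same point. The gap between the graphs is

$$2x-\log x-g-2U(x,g).$$

For large $\ell$ it has a nondegenerate minimum near $x=\frac12$. The minimum value crosses zero near $g=1+\log2$, with derivative close to $-1$. ∎

We use the following known results.

**Tangency theorem.** *Suppose that a $C^\infty$ one-parameter family of surface diffeomorphisms unfolds, with nonzero speed, a quadratic homoclinic tangency of a periodic saddle whose multipliers satisfy $|\lambda_s\lambda_u|<1$. Suppose that the saddle has parameter-dependent $C^k$ linearizing coordinates, with $k$ sufficiently large. Then arbitrarily near the tangency parameter there are:*

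- *a positive-measure set of parameters with a strange attractor, that is, a compact invariant set whose basin has interior and which has a dense orbit with a positive Lyapunov exponent* (Mora and Viana [MV]);
- *a positive-measure set of parameters with an ergodic SRB measure, that is, one with a positive exponent and absolutely continuous conditional measures on unstable manifolds* (Wang and Young [WY, appendix on homoclinic bifurcations]);
- *an interval with a residual set of parameters having infinitely many sinks* (Newhouse [N], Robinson [R]).

*These objects lie near the closure of the orbit of tangency.*

The linearizing coordinates are provided by Sternberg's theorem with parameters [T]. It suffices that $|\lambda_s|^i|\lambda_u|^j\ne1$ for integers $i,j\ge0$ with $0<i+j\le r_0$. The order $r_0$ depends only on $k$ and on bounds for the multipliers.

**Corollary 3.** *Under (H1)–(H3) and for small $\delta$, system (3) satisfies conclusions (i) and (ii) of Theorem A, with parameter $\nu=\nu_*+o(1)$.*

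**Proof.** Fix a large $g$. By Proposition 1 and the structural stability of hyperbolic sets, the set in Proposition 2(i) persists for small $\delta$ and an open interval of $\nu$. Each return is one trip around the loop, that is, one slowdown. By the return-time formula, a pause with $X\lesssim e^{2-g}$ exceeds a pause with $X\gtrsim1$ by at least $cg-O(1)>0$. This proves (i).

Next fix $\ell$ as in the proof of Proposition 2(ii). Compact arcs of stable and unstable manifolds vary continuously in $C^2$, jointly with the parameter, under $C^3$ perturbations of the family. So the quadratic tangency and its unfolding persist for small $\delta$. These properties do not depend on the section. On a fixed smooth section, the return maps form a $C^\infty$ family in $\nu$.

The divergence of (3) is $\delta(\Gamma_q-\nu D)<0$, so $|\lambda_s\lambda_u|<1$. As $\delta\to0$, the multipliers converge to those of a saddle of the area-preserving map $F_g$. Hence, for small $\delta$,

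$$1<-\frac{\log|\lambda_s|}{\log|\lambda_u|}<1+\frac1{r_0}.\tag{10}$$

This excludes the resonances of order at most $r_0$, and the tangency theorem applies. ∎

## 4. Proof of Theorem A

Differentiating the second equation of (1) gives the equivalent system

$$\epsilon\ddot v+a\dot v/v=1-v+b\Gamma(v,q),\qquad \dot q=\Gamma(v,q).\tag{11}$$

### Parts (i) and (ii)

Put $\epsilon=\delta^2$ and $a=\nu\delta^2$, and divide time by $\delta$. For the slip law, (11) becomes (3) with

$$f=1-v+bv(\log v-q),\qquad D=1/v,\qquad \Gamma_q=-v<0 .$$

By Corollary 3 it suffices to find the loop and verify (H1)–(H3).

Since $f_v(1,0)=b-1>0$, the point $v_*=1$ is a saddle. We have $v_s'(0)=b/(b-1)>0$ and $\Gamma(v_s,q)=(v_s-1)/b$. This gives (H1).

Set $v=v_su$, $\kappa=1/(bv_s)$ and $\mu=1-\kappa$, and use the time $\sqrt b\,\tau$. The unperturbed equation becomes $u''=\kappa(1-u)+u\log u$. Writing $t=1-u$, its separatrix is

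$$u'^2=t^2(\mu-p(t)),\qquad p(t)=\sum_{j\ge0}d_jt^{j+1},\qquad d_j=\frac2{(j+1)(j+2)(j+3)} .$$

The function $p$ is increasing, with $p(1)=\frac12$ and $p_t(1)=1$. At $q=0$ we have $\mu=1-1/b\in(0,\frac12)$. So the loop exists and lies in $0<u<1$, and its minimum tends to zero as $b\to2$. On this loop $\Gamma=v\log v<0$, which gives (H2).

For (H3), use $E_q=-b(v^2-v_s^2)/2$ and $\log v_s-q=1/b-\kappa$. With $\lambda=-\log u$ we obtain

$$N=\frac{I_1+(\kappa-1/b)I_2}{2b^2\kappa^2I_0},$$

where $I_0,I_1,I_2$ are the time integrals over the loop of $u'^2/u$, $\lambda u(1-u^2)$ and $u(1-u^2)$. At $q=0$ we have $\kappa=1/b$, so $\nu_*=I_1/(2I_0)>0$. Since $d\kappa/dq<0$, it remains to show that, at $\kappa=1/b$,

$$\partial_\kappa\log N=\partial_\mu\log I_0-\partial_\mu\log I_1+\frac{I_2}{I_1}-\frac2\kappa>0.\tag{12}$$

Taking $p$ as the integration variable gives

$$I_0=2\int_0^\mu p\chi_0\sqrt{\mu-p}\,dp,\qquad I_1=2\int_0^\mu\frac{p\chi_1\,dp}{\sqrt{\mu-p}},$$

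where

$$\chi_0=\frac{t}{u\,p\,p_t},\qquad \chi_1=\frac{u\lambda}{t}\,(1+u)\,\frac{t}{p\,p_t}.$$

Let $\langle\cdot\rangle$ be the average with respect to the integrand of $I_1$. Then $I_2/I_1=\langle1/\lambda\rangle$.

If a power series with positive coefficients $c_j$ satisfies $c_{j+1}/c_j\le(2j+1)/(2j+2)$, then its product with $\sqrt{1-t}$ is nonincreasing, as differentiation shows. This applies to $p/t$ and $p_t$, whose coefficient ratios are $(j+1)/(j+4)$ and $(j+2)/(j+4)$. Hence $\chi_0$ is nondecreasing. The substitution $p=\mu\zeta$ now gives

$$\partial_\mu\log I_0\ge\frac5{2\mu},\qquad \partial_\mu\log I_1=\frac1\mu\Big(\frac32-\langle m\rangle\Big),\qquad m:=-\frac{d\log\chi_1}{d\log p}.$$

Each of the three displayed factors of $\chi_1$ decreases in $t$, so $m\ge0$. Since $1/\mu>2$ and $2/\kappa<4$, the expression in (12) exceeds $\langle2m+1/\lambda-2\rangle$.

The function $(2p-tp_t)/t=\sum(1-j)d_jt^j$ is nonincreasing and vanishes at $t=1$. Thus $2p\ge tp_t$, and $2m\ge-t\,\partial_t\log\chi_1$. Keeping only the first two factors of $\chi_1$, we get

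$$2m+\frac1\lambda-2\ \ge\ (e^\lambda-2)\Big(1-\frac1\lambda\Big)+\frac{1-u}{1+u}.$$

The first term on the right is negative only for $\log2<\lambda<1$. There it is at least $-(e-2)(1/\log2-1)>-\frac13$, while the second term exceeds $\frac13$. So the right side is always positive. This proves (12), and with it (i) and (ii).

### Part (iii)

First apply Corollary 3 to

$$V''+\delta\nu V'=V+\tfrac12V^2-Q,\qquad Q'=\delta V,\tag{13}$$

a variant of Sprott's quadratic third-order equation [Sp]. Put $\lambda=(1+2Q)^{1/4}$. The saddle is $V_s=\lambda^2-1$, and the loop is $V-V_s=-3\lambda^2\operatorname{sech}^2(\lambda\tau/2)$. Along it,

$$\int(V-V_s)=-12\lambda,\qquad\int(V-V_s)^2=24\lambda^3,\qquad\int V'^2=\tfrac{24}5\lambda^5 .$$

Hence $N=\frac52(\lambda^{-2}+\lambda^{-4})$, and (H1)–(H3) hold. Fix a small $\delta$ for which (13) has a generically unfolding quadratic tangency satisfying (10).

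Now let $c=\Psi''(1)\ne0$. In (11) divide time by $\delta\rho$, and put

$$b=1+\rho,\quad\epsilon=\delta^2\rho^3,\quad a=\nu\delta^2\rho^2,\quad v=1+\rho V/c,\quad q=\rho^2Q/c .$$

Since $\Gamma=(v-1)-q+\frac c2(v-1)^2+O(\rho^3)$, the result is (13) up to $O(\rho)$, in every $C^k$ norm on compact sets of phase variables and $\nu$. The tangency, its unfolding and (10) persist for all small $\rho$, that is, for all small $\epsilon$. The tangency theorem completes the proof. ∎

## 5. Proof of Theorem B

**Lemma 4.** *For the slip and aging laws and any $a,b,\epsilon>0$, every forward orbit has compact closure in $\{v>0\}$, and all compact invariant sets lie in one compact set. If $y_-$ and $y_+$ are the extremes of $y$ on a compact invariant set, then on that set*

$$\theta\le1+y_+-y_-,\qquad -y_-\le b\log(1+y_+-y_-)+\sqrt\epsilon.\tag{14}$$

**Proof.** For both laws, $\dot\theta$ has the sign of $1-v\theta$, and $\dot\theta\le1-v\theta$. Hence

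$$\tfrac d{dt}(\theta+y)\le v(1-\theta).\tag{15}$$

The only orbit with constant $y$ is $O$. So a precompact half-orbit on which $y$ is monotone converges to $O$.

For $K\ge0$ put $\mathcal E_\pm=\epsilon(v-1)^2+(y\mp K)^2$. Then

$$\dot{\mathcal E}_\pm=2(v-1)(bq\mp K-a\log v).$$

Consider first a compact invariant set. At a maximum of $\theta+y$, (15) gives $\theta\le1$. This proves the first bound in (14).

Suppose that $bq\ge-K$ on the set and that $y_-<-K$. In the region $\{y<-K,\ v\le1\}$ we have $\dot v>0$ and $\dot{\mathcal E}_-\le0$. Followed backward from a minimum of $y$, the orbit therefore reaches $y=-K$ with $0<v<1$, where $\mathcal E_-\le\epsilon$. So in all cases $y_-\ge-K-\sqrt\epsilon$. This proves the second bound in (14).

Now let $R=\max(2+|y|+v)$ and $K=b\max|q|$. At a minimum of $\theta$ we have $v\theta=1$. Thus $1/R\le\theta\le2R$ and $K\le b\log2R$.

On a maximal interval where $v>1$, the function $\mathcal E_+$ is nonincreasing. Such an interval either begins with $v=1$ and $y\le bq\le K$, or comes from $O$ at time $-\infty$. So $\mathcal E_+\le(2K+\sqrt\epsilon)^2$ on it. This bounds $v$, and also $y$, which increases only on such intervals. We obtain $R\le C(1+\log R)$ with $C=C(b,\epsilon)$, so $R$ is bounded. Finally, $\dot v>0$ when $a\log v<-R-K$, which bounds $v$ away from zero.

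For a forward solution, take the maxima over $[0,T]$ and add $|y(0)|$ to $K$. By (15), $\theta+y\le\max(\theta(0)+y(0),1+R)$. Also $\theta\ge\min(\theta(0),1/R)$. The arguments with $\mathcal E_\pm$ are unchanged, except that an interval with $v>1$ may start at time zero. Again $R\le C(1+\log R)$, where $C$ now depends on the initial point but not on $T$. ∎

For the aging law set $u=y-bq$ and $\phi=-q$. Then

$$\dot u=(1-b)v-1+be^{-\phi},\qquad \epsilon\dot v=-u-a\log v,\qquad \dot\phi=e^{-\phi}-v .$$

If $b\ge1$, all off-diagonal entries of the Jacobian are nonpositive. Those along the cycle $u\to v\to\phi\to u$ are negative. So the system is *competitive* and *irreducible* on the convex set $\{v>0\}$.

We use these facts about such systems in three dimensions, due to Hirsch [H] and Smith (see [Sm, Chapter 3]).

1. No two points of a compact limit set are strictly ordered in all coordinates.
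2. The flow on a compact limit set is topologically equivalent to the flow on a compact invariant set of a planar Lipschitz vector field.
3. A compact limit set without equilibria is a periodic orbit.

By Lemma 4, all solutions eventually stay in one compact set. By fact 2, every recurrent orbit is stationary or periodic. Poincaré recurrence and the variational principle then give zero entropy.

Let $\omega$ be an omega-limit set containing $O$. If $\mathcal R<1$, then $O$ is a sink and $\omega=\{O\}$. If $\mathcal R>1$, the Perron–Frobenius theorem, applied to minus the Jacobian, shows that the stable curve of $O$ is tangent to a strictly positive vector. If $\omega\ne\{O\}$, hyperbolicity of $O$ forces $\omega$ to contain other points of this curve arbitrarily near $O$. This contradicts fact 1. With fact 3, we conclude that for $\mathcal R\ne1$ every solution converges to $O$ or to a periodic orbit.

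The last assertion follows from the theorem of Zhu and Smith [ZS]. It concerns an analytic, irreducible competitive system on a convex open subset of $\mathbb R^3$, whose solutions all eventually stay in one compact set. If such a system has a unique equilibrium, which is unstable and has negative Jacobian determinant, then it has finitely many periodic orbits and at least one is asymptotically stable. Here the determinant is $-1/\epsilon$. ∎

## 6. Proof of Theorem C

Write $z=\log v$, $\alpha=(b-a)/a$ and $\xi=1/a$. The critical manifold $az=bq-y$ is normally attracting and carries the reduced flow

$$\dot y=e^z-1,\qquad\dot z=\xi+e^z(\alpha z-\xi y-\xi).\tag{16}$$

We take the following from [K, Lemmas 1.1, 2.1 and 2.2].

- The flow (16) has an orbit $\mathcal W$, called $W^{cu}(Q^6)$ there, on which $y\to\infty$ and $z\sim-\log y$ in backward time.
- If $\alpha<\xi$, then $\mathcal W$ converges to $O$ in forward time.
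- If $\alpha>\xi$, a fixed small section transverse to $\mathcal W$ lies in the basin of $\mathcal C_\epsilon$ for all small $\epsilon$.

**Lemma 5.** *Given $R$, for small $\epsilon$ the only nonempty compact invariant set in $\{y\le R\}$ is $\{O\}$.*

**Proof.** All bounds here are independent of $\epsilon\le1$. By (14), $y$ and $q$ are bounded below on the set. Let primes denote derivatives with respect to slip, $v^{-1}d/dt$. For $S=\epsilon v^2/2+aq$ we have

$$S'=(b-a)q-y,\qquad S''=(b-a)(z-q)-1+1/v .$$

At a maximum of $S$, these identities bound first $q$ and then $z$ from above. So $S$, and hence $q$, is bounded above on the whole set. At the extremes of $v$ we have $az=bq-y$, so $z$ is bounded too.

The set therefore lies in a fixed compact region. There $\zeta=bq-y-az$ satisfies $\dot\zeta=-a\zeta/(\epsilon v)+O(1)$, so $\zeta=O(\epsilon)$ on the set. By Fenichel's theorem [F], the set lies on a slow manifold whose flow is $C^1$-close to (16).

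Along (16), the classical Lyapunov function [GRRT, BBK]

$$H=e^{-\xi y}\big(\xi(e^{-z}-1+z)-\xi y-1\big)\quad\text{satisfies}\quad \dot H=\xi(\alpha-\xi)e^{-\xi y}z(e^z-1).$$

So $O$ is the only bounded complete orbit of (16), and the invariant set shrinks to $O$ as $\epsilon\to0$. Since $O$ is hyperbolic for (16), the set equals $\{O\}$ for small $\epsilon$. ∎

**Lemma 6.** *Consider compact invariant sets along a sequence $\epsilon\to0$ with $R:=\max y\to\infty$. Along a subsequence, they contain orbit segments converging to any given compact arc of $\mathcal W$.*

**Proof.** Follow the orbit with $y(0)=R$. Then $v(0)=1$ and $\dot v(0)\le0$.

*Step 1: $q(0)\to\infty$.* Suppose that $q(0)\le Q$ along a subsequence, with $Q>0$ fixed. In terms of backward slip $s\ge0$,

$$\frac d{ds}\frac{\epsilon v^2}2=y+az-bq,\qquad y\ge R-s,\qquad q(s)=e^s\Big(q(0)-\int_0^se^{-r}z(r)\,dr\Big).$$

For $s\le1$, as long as $z\ge0$, the first expression is at least $R-1-beQ\ge R/2$. So $v^2\ge1+Rs$ on $[0,1]$, and $q(1)\le-1/b$ for large $R$.

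For $s\geq1$, as long as $z\ge0$, we then have $bq\le-e^{s-1}$, and the first expression is at least $R-s+e^{s-1}>0$. Hence $z\ge0$ for all $s\ge0$, and $q\to-\infty$. This contradicts compactness.

*Step 2: in forward time, $v\le1$ and $u:=y-bq\ge0$ as long as $bq\ge2$.* We have $u(0)\ge0$ and

$$\epsilon\dot v=-u-az,\qquad \dot u=v-1+bv(q-z).$$

While $u>0$, the velocity cannot exceed $1$. While $v\le1$, we have $\dot u\ge3v-1$. So $u$ is initially increasing, and increases whenever $\frac12\le v\le1$.

An excursion into $v<\frac12$ begins with $u\ge a\log2$. During it, whenever $u<a\log2$, the quantity $(a\log2-u)^2-2\epsilon v$ is nonincreasing. So $u\ge a\log2-\sqrt\epsilon>0$ throughout the excursion. This proves the claim.

*Step 3: for each $Q\ge2/b$ there is $Y(Q)>0$ such that, far along the sequence, $q\ge Q$ until $y$ falls to $Y(Q)$.* Otherwise, by Steps 1 and 2, $q$ falls from $Q+1$ to $Q$ while $y\ge Y$ and $v\le1$.

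For large $Y$, during this fall $\epsilon\dot v\le-1$ whenever $v\ge e^{-y/(2a)}$. This threshold is nondecreasing in time. So after a time at most $\epsilon$ we have $v\le e^{-y/(2a)}\le\frac12$, and hence $\dot y\le-\frac12$. Since $|\dot q|\le(Q+2)\sqrt v$, the total fall is at most

$$(Q+2)\big(\epsilon+8ae^{-Y/(4a)}\big).$$

This is less than $1$ for large $Y$ and small $\epsilon$, a contradiction.

*Step 4: the limit.* By Steps 2 and 3, $y$ decreases monotonically until it equals $y_0=Y(2/b)$. It does reach $y_0$, since otherwise the orbit would converge to $O$. Shift time so that this happens at $t=0$.

On each interval $[-T,0]$, far along the sequence,

$$y_0\le y\le y_0+T,\qquad 2\le bq\le y,\qquad v\le1 .$$

Also $\epsilon\dot v\ge1$ when $az\le-y-1$, so $v$ is bounded away from zero after a time $\epsilon$. By compactness and Fenichel's theorem, a subsequence converges locally uniformly to a solution of (16) on $(-\infty,0]$ with $z\le0$ and $y\ge y_0$.

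On this solution $y\to\infty$ in backward time, since otherwise it would converge to $O$. By Step 3, also $q\to\infty$. In fact $z<0$, because $\dot z<0$ at $z=0$.

We show that this solution is $\mathcal W$. For $r=e^{-z}>1$, (16) gives

$$\frac{dr}{dy}=\xi r-\frac{r(\alpha\log r+\xi y)}{r-1}.$$

The $r$-derivative of the right side is at least

$$\xi-\frac\alpha{r-1}+\frac{\xi y}{(r-1)^2}\ \ge\ \xi-\frac{\alpha^2}{4\xi y}.$$

So distinct solutions separate exponentially as $y\to\infty$. On $\mathcal W$, $r$ grows polynomially. If our solution were different, its $r$ would grow exponentially. Since $0\le q-z=O(y)$, the derivative $dq/dy=(q-z)/(r-1)$ would be integrable, contradicting $q\to\infty$.

Thus the limit is $\mathcal W$. Fenichel's theorem extends the convergence to compact forward arcs. ∎

Suppose that Theorem C fails. By Lemma 4, along a sequence $\epsilon\to0$ there are compact omega-limit sets different from $\{O\}$ and, when $\alpha>\xi$, from $\mathcal C_\epsilon$. By Lemma 5, their maxima of $y$ tend to infinity. By Lemma 6, they follow $\mathcal W$.

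If $\alpha>\xi$, they therefore meet the basin of $\mathcal C_\epsilon$. If $\alpha<\xi$, they meet the basin of $O$, which by Fenichel's theorem contains a neighbourhood independent of $\epsilon$. An omega-limit set that meets the open basin of an attracting orbit equals that orbit. This contradiction proves Theorem C. ∎
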